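\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sdd}{\,\mathrm{d}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An Elementary Proof of Identifiability of Diffusion Coefficients
for Sign-Changing Source Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The determination of a scalar diffusion coefficient from a single solution of
an elliptic Dirichlet problem is considered. A short and self-contained proof
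is given of the theorem of Bachmayr and Nguyen on the identifiability of
H\"older continuous coefficients of bounded variation for source terms of
arbitrary sign. Two explicit test functions take the place of the geometric
measure theory in the original argument, and no boundary regularity theory is
needed. As a consequence, the result is obtained on every bounded domain and
for Dirichlet data that are merely in $H^1$.
\end{abstract}

\maketitle

\section{Introduction}

In models of groundwater flow or of stationary heat conduction, one often
observes the state throughout a region and wishes to infer the material
coefficient. The first question is then whether two different coefficients can
produce the same state.

Let $D\subset\R^d$ be a bounded domain and $V:=H^1_0(D)$. We fix $f\in V'$,
$\varphi\in H^1(D)$ and $0<\lambda<\Lambda$, and write
\[
  \cA:=\{a\in L_\infty(D)\colon \lambda\le a\le\Lambda\}.
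\]
For $a\in\cA$, we denote by $u_a$ the weak solution of
$-\divergence(a\nabla u)=f$ with the boundary values of $\varphi$, that is, the
unique element of $\varphi+V$ with
\begin{equation}\label{pde}
  \int_D a\nabla u_a\cdot\nabla v\sdd x=f(v),\qquad v\in V.
\end{equation}
One speaks of \emph{identifiability} in a class of coefficients if, within this
class, $u_a=u_b$ forces $a=b$. The equation carries no information on $a$ where
$\nabla u_a$ vanishes. The natural goal is thus to show that $u_a=u_b$ implies
$(a-b)\nabla u_a=0$.

\subsection{Main Result and Relation to Previous Work}

For smooth data, \eqref{pde} is a first-order equation for $a$ and can be
studied along its characteristics, as in \cite{Richter,CG}. Variational
arguments need less smoothness. For $f=0$ and Lipschitz coefficients,
Alessandrini \cite[Lemma~2.1]{Al} estimates
$\int_D\abs{a-b}\abs{\nabla u_a}^2\sdd x$ in terms of $u_a-u_b$ and the boundary
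values of $a-b$; see also \cite[Section~3]{ADFV}. Identities for the quotient
$(a-b)/a$ lead to uniqueness and stability under sign conditions on $f$
\cite{IK,BCDPW}, and have recently been applied to a parabolic problem with
$C^{1,\alpha}$ coefficients \cite{LL}.

Bachmayr and Nguyen \cite[Theorem~2]{BN} proved identifiability in
$BV(D)\cap C^{0,\alpha}(\bar D)$ on $C^{1,\alpha}$ domains with no sign
condition on $f$. They integrate by parts over level sets $\{a-b>t_n\}$. To do
so, they use Schauder estimates up to the boundary, an extension theorem and the
coarea formula for $BV$ functions, the description of the reduced boundary of an
intersection, and the product rule \cite{CF} and Gauss-Green theorem \cite{CTZ}
for divergence-measure fields. We are not aware of another proof of their
theorem.

In Section~\ref{sec:main} we prove it, as Theorem~\ref{main}, without any of
these tools. We insert two functions into the weak formulation and subtract.
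The only regularity needed is that $\nabla u_a$ is locally bounded, which we
derive in a few lines from the mean value inequality. Smoothness of $\partial D$
plays no role and is dropped from the assumptions.

Several of the ingredients have a history. Testing with the solution times a
truncation of $a-b$ goes back at least to \cite{Al}, and we take the quotient
$(a-b)/a$ from \cite{IK,BCDPW}. Mollifying the unknown of a transport equation
before applying a nonlinear function to it is the renormalization method of
DiPerna and Lions \cite{DL}. Our logarithmic test function is an average of the
indicator functions of level sets with weight $\mathrm{d}t/t$, and can be seen
as a substitute for the selection of the levels $t_n$ in \cite{BN}. The gradient
bound is classical \cite[Section~8.11]{GT}, and our proof of it follows the
harmonic replacement argument in \cite[Theorem~3.1]{DT}. What we contribute is
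the choice and combination of test functions in \eqref{identity}, which reduces
the theorem to this interior bound.

\subsection{Lipschitz Coefficients}\label{sec:lip}

The mechanism is easiest to see when $a,b\in\cA$ are Lipschitz and
$u:=u_a=u_b\in V$. We put
\begin{equation}\label{notation}
  \sigma:=a\nabla u,\qquad w:=1-\frac ba .
\end{equation}
Subtracting the equations for $a$ and $b$ gives
$\int_D w\,\sigma\cdot\nabla v\sdd x=0$ for $v\in V$. For $\eps>0$, let
$m:=\max\{w,\eps\}$ and take $v=u\log(m/\eps)$. Since $w\nabla m/m=\nabla m$, we
find
\begin{equation}\label{model}
  \int_D w\log\frac m\eps\;a\abs{\nabla u}^2\sdd x
  =-\int_D u\,\sigma\cdot\nabla m\sdd x .
\end{equation}
The right-hand side stays bounded as $\eps\downarrow0$, because
$\abs{\nabla m}\le\abs{\nabla w}$. The weight $w\log(m/\eps)$ on the left is
nonnegative and tends to infinity wherever $w>0$. Hence $\nabla u=0$ a.e.\ on
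$\{a>b\}$.

\section{Coefficients in $BV\cap C^{0,\alpha}$}\label{sec:main}

Recall that $a\in L_1(D)$ belongs to $BV(D)$ if
\[
  \norm{Da}(D):=\sup\Bigl\{\int_D a\divergence\psi\sdd x\colon
  \psi\in C_0^1(D,\R^d),\ \abs{\psi}\le1\Bigr\}<\infty .
\]
We write $a_\delta$ for the convolution of $a$ with a standard mollifier of
radius $\delta$. If $U$ is open with $\bar U\subset D$ and
$\delta<\dist(U,\partial D)$, then moving the mollifier onto $\psi$ shows
\begin{equation}\label{moll}
  \norm{\nabla a_\delta}_{L_1(U)}\le\norm{Da}(D).
\end{equation}
This is all that we use about $BV$ functions.

\subsection{Identifiability}

The following statement contains \cite[Theorem~2]{BN}.

\begin{theorem}\label{main}
Let $D$ be any bounded domain, $\varphi\in H^1(D)$ and $0<\alpha\le1$. Suppose
that
\begin{enumerate}[{\rm(i)}]
\item $a,b\in\cA\cap BV(D)\cap C^{0,\alpha}(\bar D)$,
\item $\varphi\in c+V$ for a constant $c$, or $a=b$ on $\partial D$,
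\item $f=f_0+\divergence F$ with $f_0\in L_\infty(D)$ and
$F\in C^{0,\alpha}(\bar D,\R^d)$.
\end{enumerate}
If $u_a=u_b$, then $\nabla u_a=0$ a.e.\ on $\{a\ne b\}$. In particular,
$u_a=u_b$ implies $a=b$ under either of the following conditions:
\begin{enumerate}[{\rm(A)}]
\item $\nabla u_a\ne0$ a.e.\ in $D$;
\item there is no nonempty open subset of $D$ on which the distribution $f$
is zero.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BN}, $D$ is in addition a $C^{1,\alpha}$ domain. Moreover, the global
Schauder estimate used there requires boundary data in $C^{1,\alpha}$, although
the theorem is stated (in the arXiv version) for $\varphi\in H^1(D)$. This makes
a difference only in the second alternative of (ii). The proof below covers all
$\varphi\in H^1(D)$.
\end{remark}

We begin with the classical interior gradient bound, which we prove in order to
keep the argument self-contained.

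\begin{lemma}\label{grad}
If $a\in\cA\cap C^{0,\alpha}(\bar D)$ and $f$ is as in {\rm(iii)}, then
$\nabla u_a$ is essentially bounded on compact subsets of $D$.
\end{lemma}

\begin{proof}
Write $u=u_a$. Let $B_r$ be the ball of radius $r$ about a point $x_0$, where
$r\le R\le1$ and $B_R\subset D$, and set
$\norm{g}_r:=\abs{B_r}^{-1/2}\norm{g}_{L_2(B_r)}$. Let $H$ be the harmonic
function in $B_r$ with $v:=u-H\in H^1_0(B_r)$. In $L_2(B_r)$, the field
$\nabla v$ is orthogonal to $\nabla H$ and to constants, and so \eqref{pde}
gives
\[
  a(x_0)\int_{B_r}\abs{\nabla v}^2\sdd x
  =\int_{B_r}\Bigl[\bigl(a(x_0)-a\bigr)\nabla u+F(x_0)-F\Bigr]\cdot\nabla v\sdd x
  +\int_{B_r}f_0v\sdd x .
\]
By H\"older continuity and the Poincar\'e inequality
$\norm{v}_r\le2r\norm{\nabla v}_r$, we obtain
$\norm{\nabla v}_r\le Cr^\alpha(1+\norm{\nabla u}_r)$, with $C$ independent of
$x_0$ and $r$. As $\abs{\nabla H}^2$ is subharmonic and
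$\nabla H\perp\nabla v$, we also have
$\norm{\nabla H}_{r/2}\le\norm{\nabla H}_r\le\norm{\nabla u}_r$. Therefore
\[
  1+\norm{\nabla u}_{r/2}
  \le1+\norm{\nabla H}_{r/2}+2^{d/2}\norm{\nabla v}_r
  \le\bigl(1+2^{d/2}Cr^\alpha\bigr)\bigl(1+\norm{\nabla u}_r\bigr).
\]
We iterate this with $r=2^{-k}R$. Since
$P:=\prod_{k\ge0}(1+2^{d/2}C2^{-k\alpha})$ is finite, the Lebesgue
differentiation theorem yields
$\abs{\nabla u(x_0)}\le P(1+\abs{B_R}^{-1/2}\norm{\nabla u}_{L_2(D)})$ for
a.e.\ $x_0$ with $\dist(x_0,\partial D)>R$.
\end{proof}

To adapt the computation of Section~\ref{sec:lip}, we mollify the coefficients
in the definition of $m$ and replace the factor $u$ by the bounded function
$\arctan u$. Now $\nabla m$ is controlled only in $L_1$, while $\sigma$ may be
unbounded near $\partial D$, so the right-hand side of \eqref{model} cannot be
estimated directly. However, the same term appears when \eqref{pde} is tested
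with $u(m-\eps)$, and by (iii) the functional $f$ is bounded in the $W^{1,1}$
norm. A second test function thus removes the difficulty.

\begin{proof}[Proof of Theorem \ref{main}]
Let $u:=u_a=u_b$. In the first case of (ii), we subtract $c$ and assume
$u\in V$. With $\sigma$ and $w$ as in \eqref{notation}, the equations for $a$
and $b$ give
\begin{equation}\label{two}
  \int_D w\,\sigma\cdot\nabla v\sdd x=0,\qquad
  \int_D\sigma\cdot\nabla v\sdd x=f(v),\qquad v\in V.
\end{equation}
For $\eps>0$, define
\[
  \Phi_\eps(t):=t\log\frac t\eps-t+\eps=\int_\eps^t\log\frac s\eps\sdd s
  \quad\text{for }t>\eps,\qquad \Phi_\eps(t):=0\quad\text{for }t\le\eps .
\]

\emph{Step 1.} Let $z\in H^1(D)$ with $\abs z\le2$, and let $K\subset D$ be a
compact set such that $z=0$ on $D\setminus K$ or $w<\eps/2$ on $D\setminus K$.
We claim that
\begin{equation}\label{key}
  \int_D\Phi_\eps(w)\,\sigma\cdot\nabla z\sdd x
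  \le C\bigl(1+\norm{\nabla z}_{L_1(D)}\bigr),
\end{equation}
where $C$ does not depend on $\eps$, $z$ or $K$.

Choose an open set $U\supset K$ with $\bar U\subset D$. On $U$, for small
$\delta>0$, put
\[
  w^\delta:=1-\frac{b_\delta}{a_\delta},\qquad m:=\max\{w^\delta,\eps\}.
\]
Then $w^\delta\to w$ uniformly as $\delta\downarrow0$, the function $m$ is
Lipschitz with $0\le m-\eps\le1$, and by \eqref{moll},
\[
  \norm{\nabla m}_{L_1(U)}\le
  M:=\lambda^{-1}\norm{Db}(D)+\Lambda\lambda^{-2}\norm{Da}(D).
\]
For small $\delta$, the functions $z\log(m/\eps)$ and $z(m-\eps)$ vanish on
$U\setminus K$, so their extensions by zero belong to $V$. We insert them into
the first and the second equation of \eqref{two}, respectively, and subtract:
\begin{equation}\label{identity}
  \int_U\Bigl(w\log\frac m\eps-m+\eps\Bigr)\sigma\cdot\nabla z\sdd x
  =-f\bigl(z(m-\eps)\bigr)
  +\int_U\frac{m-w}{m}\,z\,\sigma\cdot\nabla m\sdd x .
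\end{equation}
By (iii), the first term on the right is at most
\[
  2\abs D\,\norm{f_0}_{L_\infty(D)}
  +\norm F_{L_\infty(D)}\bigl(\norm{\nabla z}_{L_1(D)}+2M\bigr).
\]
Since $m=w^\delta$ a.e.\ on $\{\nabla m\ne0\}$, the second is at most
$2M\eps^{-1}\norm{w^\delta-w}_{L_\infty(U)}\norm{\sigma}_{L_\infty(U)}$, which
tends to zero with $\delta$ by Lemma~\ref{grad}. The bracket on the left
converges uniformly to $\Phi_\eps(w)$, and $\Phi_\eps(w)\nabla z=0$ a.e.\
outside $K$. This proves \eqref{key}.

\emph{Step 2.} The estimate \eqref{key} holds for $z=\arctan u$ and every
$\eps>0$. Indeed, if $a=b$ on $\partial D$, then $K=\{w\ge\eps/2\}$ is a compact
subset of $D$ and Step~1 applies. If $u\in V$, take $u_k\in C_0^\infty(D)$
converging to $u$ in $V$ and a.e., apply Step~1 to $z_k=\arctan u_k$, and use
that $\nabla z_k=\nabla u_k/(1+u_k^2)\to\nabla z$ in $L_2(D)$. In both cases,
\[
  \int_D\Phi_\eps(w)\,\frac{a\abs{\nabla u}^2}{1+u^2}\sdd x
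  \le C\bigl(1+\norm{\nabla u}_{L_1(D)}\bigr).
\]
As $\eps\downarrow0$, the nonnegative functions $\Phi_\eps(w)$ tend to infinity
on $\{w>0\}=\{a>b\}$. By Fatou's lemma, $\nabla u=0$ a.e.\ on this set.
Exchanging $a$ and $b$, we obtain $\nabla u=0$ a.e.\ on the open set
$\{a\ne b\}$. By \eqref{pde}, the distribution $f$ is zero there as well. Each
of (A) and (B) thus forces this set to be empty.
\end{proof}

\subsection{Remarks on Regularity}

H\"older continuity enters the proof only through Lemma~\ref{grad}. It is
therefore enough that one of the two coefficients is H\"older continuous and the
other lies in $\cA\cap BV(D)\cap C(\bar D)$. If $\nabla u_a$ is known to be
locally bounded for some other reason, the proof applies unchanged to
$a,b\in\cA\cap BV(D)\cap C(\bar D)$ and $F\in L_\infty(D,\R^d)$. No quantitative
information on this local bound is needed, since it occurs only in a term that
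disappears as $\delta\downarrow0$.

\section{Conclusions and Open Problems}

The identifiability theorem of \cite{BN} follows from the single identity
\eqref{identity} together with an interior gradient bound, and it holds without
any regularity of the domain. Bounded variation is used only to control
$\norm{\nabla m}_{L_1(U)}$ uniformly in $\delta$. Our argument does not decide
whether this assumption can be omitted for H\"older continuous coefficients. Nor
does it address the question, raised in \cite{BCDPW}, whether a suitable source
term identifies all coefficients in $\cA$ when $d\ge2$.

\end{document}
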